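\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Racetrack stabilization of two K\"ahler moduli in type-IIB/F theory and a stable inflationary plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Racetrack stabilization and a stable inflationary plateau}
\institute{}

\pacs{11.25.Wx}{String and brane phenomenology}
\pacs{98.80.Cq}{Particle-theory and field-theory models of the early Universe}

\abstract{We study volume inflation in the type-IIB/F theory with three intersecting magnetized D7-brane stacks, keeping all the K\"ahler moduli and their axions dynamical. When two moduli receive one non-perturbative term each, we prove a lower bound on the gradient of the potential. It excludes the plateau found earlier by freezing these moduli. When each receives a racetrack term, a stable plateau exists. The four transverse fields are heavy, the last axion is eaten, and inflation ends in a Minkowski or $dS$ minimum. We derive the inflaton potential together with the back-reaction of the heavy fields and the $\alpha'$ and logarithmic loop corrections. The latter can raise the spectral index to the range preferred by ACT. An explicit example has the observed scalar amplitude, with $V^{1/4}=2.9\times10^{-3}M_P$, $n_s=0.971$ and $r=2.3\times10^{-3}$ at 54 e-folds.}

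\begin{document}
\maketitle

Moduli stabilization connects a string compactification with four-dimensional cosmology. In the type-IIB theory, fluxes fix the dilaton and the complex structure \cite{GKP}, while the K\"ahler moduli acquire a potential from quantum corrections \cite{KKLT}. If one of them is to drive inflation, the same corrections must leave it light and hold the others in place against the inflationary energy density. The resulting potential must also reproduce the amplitude and the tilt of the CMB spectrum.

Three intersecting D7-brane stacks provide a simple setting for this problem, since they generate logarithmic loop corrections and $D$-terms \cite{ACL1,ACL2}. With perturbative effects alone, the volume can inflate near an inflection point \cite{ALL1}, and a waterfall field can supply the exit \cite{ALL2}. Fibre inflation at fixed volume has also been realized \cite{BCLS,LS}. Non-perturbative terms for two of the moduli were studied in Ref.~\cite{BL}. On this basis, Let, Sarkar, Sarkar and Ghosh \cite{LSSG} fixed $\tau_1$ and $\tau_2$ by supersymmetric conditions and obtained a plateau along $\tau_3$. Their inflationary scale exceeded the observational bound by nearly an order of magnitude, and the axions were set to zero. Later work added open-string tachyons \cite{LG}, or used an open-string inflaton with a schematic $\alpha$-attractor potential \cite{SG}. In these three papers, $\tau_1$ and $\tau_2$ are treated as constants during inflation.

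Here we let these moduli and their axions move. We first show that the plateau of Ref.~\cite{LSSG} is then lost. We next show that a second condensate on each of the two four-cycles restores it, and we calculate its cosmological parameters. The strong stabilization by a racetrack is due to Kallosh and Linde \cite{KL,BKL}, and the back-reaction of such moduli on other inflationary models was studied in Refs.~\cite{BWW,DW}. The new results are the gradient bound (\ref{bound}), the inflaton potential (\ref{Vinf}), and the predictions that follow from it. We work in four-dimensional supergravity with $M_P=1$, and take the dilaton and the complex structure to be fixed.

The complexified K\"ahler moduli and the internal volume are
\begin{equation}
\rho_k=b_k+i\tau_k,\qquad \mathcal V=\sqrt{\tau_1\tau_2\tau_3}.
\end{equation}
The $\alpha'^3$ correction \cite{BBHL} and the logarithmic correction \cite{ACL2} give the K\"ahler potential
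\begin{equation}
\mathcal K=-2\ln\mathcal Y,\qquad \mathcal Y=\mathcal V+\xi+2\eta\ln\mathcal V .
\label{K}
\end{equation}
Here $\xi$ is proportional to minus the Euler number and $\eta=-\frac12g_sT_0\xi$, where $T_0$ measures the brane tension. The superpotential $\mathcal W(\rho_1,\rho_2)$ does not contain $\rho_3$, and is otherwise arbitrary for the moment.

We begin by putting the $F$-term potential in a form which is exact in $\xi$, $\eta$ and the axions. Let
\begin{equation}
\begin{split}
\sigma&=\frac{\mathcal V}{\mathcal Y},\qquad p=\frac{\mathcal V+2\eta}{\mathcal Y},\\
q&=\frac{p^2-\sigma}{2},\qquad \lambda=\frac{p^2}{p+q}.
\end{split}
\end{equation}
At tree level, $\sigma=p=\lambda=1$ and $q=0$. The departures from these values are of order $\Delta=(|\xi+2\eta\ln\mathcal V|+|\eta|)/\mathcal V$. Differentiating eq.~(\ref{K}), we get
\begin{equation}
\mathcal K_k=\frac{ip}{2\tau_k},\quad
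\mathcal K_{k\bar l}=\frac{M_{kl}}{4\tau_k\tau_l},\quad M_{kl}=p\,\delta_{kl}+q .
\label{metric}
\end{equation}
With $G_k=-2i\tau_k\mathcal D_k\mathcal W$, the supergravity formula becomes
\begin{equation}
\mathcal Y^2V_F=G^\dagger M^{-1}G-3|\mathcal W|^2,
\end{equation}
where $M^{-1}_{kl}=[\delta_{kl}-q/(p+3q)]/p$ and $G_3=p\mathcal W$. We complete the square in $G_1$ and $G_2$. The remainder is $|G_3|^2/M_{33}=\lambda|\mathcal W|^2$, and the shifted variables $G_k-qG_3/(p+q)$ are
\begin{equation}
\mathcal F_k=-2i\tau_k\partial_{\rho_k}\mathcal W+\lambda\mathcal W,\qquad k=1,2 .
\label{Fk}
\end{equation}
Therefore,
\begin{multline}
\mathcal Y^2V_F=\frac{|\mathcal F_1-\mathcal F_2|^2}{2p}
+\frac{(p+q)|\mathcal F_1+\mathcal F_2|^2}{2p(p+3q)}\\
-(3-\lambda)|\mathcal W|^2 .
\label{VF}
\end{multline}
The first two terms are non-negative wherever the K\"ahler metric is positive. As a check, setting $\mathcal F_1=\mathcal F_2=0$ gives $V_F\simeq|\mathcal W|^2(-2/\mathcal V^2+7\xi/2\mathcal V^3)$ for $\eta=0$, as in Refs.~\cite{BL,LSSG}.

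The uplift comes from the magnetized branes \cite{BKQ,ACL1}. For vanishing charged matter and gauge couplings $g_k^2=1/\tau_k$, eq.~(\ref{metric}) gives $V_D=p^2\sum_kd_k/\tau_k^3$. The factor $p^2$ is usually dropped, but it will affect the spectral index.

Non-zero $d_1$ and $d_2$ require $\rho_1$ and $\rho_2$ to shift under the $U(1)$'s. Their exponentials are then gauge invariant only if they carry charged prefactors \cite{Haack,ACCD}, whose dynamics is not included in Ref.~\cite{LSSG}. For this reason we also treat a gauge-invariant alternative. It has $d_1=d_2=0$ and a nilpotent superfield $X$ \cite{FKL}, with $\delta\mathcal K=|X|^2/\tau_3$ and $\delta\mathcal W=\mu X$. This $\tau_3$ dependence is that of untwisted matter on the first two stacks (see Ref.~\cite{LG}). The field $X$ adds $\mu^2\tau_3/\mathcal Y^2$ to the potential. Both choices are described by
\begin{equation}
V=V_F+f^2P(\tau_1,\tau_2)+p^2P_3,\qquad P_3=\frac{d_3}{\tau_3^3},
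\label{Vtot}
\end{equation}
where
\begin{equation}
(f,P)=\Big(p,\ \frac{d_1}{\tau_1^3}+\frac{d_2}{\tau_2^3}\Big)
\quad\text{or}\quad\Big(\sigma,\ \frac{\mu^2}{\tau_1\tau_2}\Big).
\end{equation}
We define $\ell_k=-\partial\ln P/\partial\ln\tau_k$. The sum $\ell=\ell_1+\ell_2$ equals 3 for the $D$-terms and 2 for the nilpotent field. The axion $b_3$ does not appear in $V$ and is eaten by the third $U(1)$.

A volume modulus normally has a runaway potential instead of a plateau \cite{BCZ}. Here a plateau is possible because $P$ is independent of $\tau_3$. However, the forces which hold $\tau_1$ and $\tau_2$ decay as $1/\tau_3$, while the force from $P$ does not. As $\tau_3\to\infty$ at fixed $\rho_{1,2}$, the slow-roll parameter $\epsilon_V$ of the full potential tends to $\ell_1^2+\ell_2^2\geq2$, for any $\xi$ and $\eta$. The question is whether the moduli can be held over a sufficiently long range of $\tau_3$. We consider two cases.

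\underline{First case}: one non-perturbative term for each modulus,
\begin{equation}
\mathcal W=\mathcal W_0+A_1e^{ia_1\rho_1}+A_2e^{ia_2\rho_2},
\label{W1}
\end{equation}
with arbitrary complex $\mathcal W_0$ and $A_k$. We use the tree-level K\"ahler potential, and define
\begin{equation}
x_k=a_k\tau_k,\quad Z_k=x_kA_ke^{ia_k\rho_k},\quad \gamma_k=\frac1{x_k-1}.
\end{equation}
We assume $x_k\geq5/4$, so that $0<\gamma_k\leq4$. Since $\mathcal F_k=2Z_k+\mathcal W$, eq.~(\ref{VF}) reads $V_F=\Phi/\mathcal V^2$, where
\begin{equation}
\Phi=4|Z_1|^2+4|Z_2|^2+4\,\mathrm{Re}\big[(Z_1+Z_2)\bar{\mathcal W}\big].
\end{equation}
As in the flux no-go theorem of Ref.~\cite{HKTT}, we look for a direction along which the potential cannot be flat. The suitable operator here is
\begin{equation}
L=-\gamma_1\tau_1\partial_{\tau_1}-\gamma_2\tau_2\partial_{\tau_2}.
\end{equation}
It obeys $LZ_k=Z_k$ and $L\mathcal W=\gamma_1Z_1+\gamma_2Z_2$. Hence
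\begin{multline}
\tfrac14(L\Phi-\Phi)=(1+\gamma_1)|Z_1|^2+(1+\gamma_2)|Z_2|^2\\
+(\gamma_1+\gamma_2)\,\mathrm{Re}(Z_1\bar Z_2).
\end{multline}
This quadratic form is non-negative if $(\gamma_1-\gamma_2)^2\leq4(1+\gamma_1+\gamma_2)$. The condition holds, because $|\gamma_1-\gamma_2|$ exceeds neither 4 nor $\gamma_1+\gamma_2$.

Now let $\gamma_0=1+\gamma_1+\gamma_2$ and $\Gamma=\ell_1\gamma_1+\ell_2\gamma_2$. Using $L\mathcal V^{-2}=(\gamma_0-1)\mathcal V^{-2}$ and $LP=\Gamma P$, we get
\begin{equation}
LV\geq\gamma_0V_F+\Gamma P .
\end{equation}
The dependence of $V$ on $\tau_3$ gives two identities,
\begin{equation}
V_F=-\tau_3\partial_{\tau_3}V-3P_3,\quad P=V+\tau_3\partial_{\tau_3}V+2P_3 .
\end{equation}
Substituting them, we find
\begin{equation}
\big[L+(\gamma_0-\Gamma)\tau_3\partial_{\tau_3}\big]V\geq\Gamma V-(3\gamma_0-2\Gamma)P_3 .
\end{equation}
The metric (\ref{metric}) gives $\epsilon_V=\sum_k\tau_k^2[(\partial_{\tau_k}V)^2+(\partial_{b_k}V)^2]/V^2$. By the Cauchy--Schwarz inequality, at every point with $V>0$,
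\begin{equation}
\boxed{\sqrt{\epsilon_V}\geq\frac{\Gamma-(3\gamma_0-2\Gamma)P_3/V}{\sqrt{\gamma_1^2+\gamma_2^2+(\gamma_0-\Gamma)^2}}}\,.
\label{bound}
\end{equation}
No condition on the axions, and no minimization over $\tau_1$ or $\tau_2$, has been used.

On the plateau, $P_3\propto\tau_3^{-3}$ is negligible. For the $D$-term uplift with $x_1=x_2=x$, eq.~(\ref{bound}) then becomes
\begin{equation}
\epsilon_V\geq\frac{9}{(x-2)^2+2}.
\label{bound2}
\end{equation}
The second parameter set of Ref.~\cite{LSSG} has $x=3$, so that $\epsilon_V\geq3$. The first has $x_1=2.5<x_2$ and a plateau given by $d_1/\tau_1^3$, for which eq.~(\ref{bound}) yields $\epsilon_V\geq4$. The perturbative corrections are only of order $\Delta\approx0.02$ where those potentials flatten. Thus neither plateau supports slow roll once $\tau_1$ and $\tau_2$ are free to move.

Changing the overall scale does not help, since the bound is independent of it. In single-field slow roll, the limit $r<0.036$ \cite{BK} and eq.~(\ref{bound2}) require $x>65$. For $A_1=A_2=A$, the conditions $\mathcal F_k=0$ would then need $|A/\mathcal W_0|=e^x/(2+2x)>10^{26}$.

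\underline{Second case}: a racetrack for each modulus,
\begin{equation}
\mathcal W=\mathcal W_0+\sum_{k=1}^2\big(A_ke^{ia_k\rho_k}+B_ke^{ia'_k\rho_k}\big),
\label{W2}
\end{equation}
with real coefficients, $a'_k>a_k$ and $-a'_kB_k/a_kA_k>1$. Both first derivatives of $\mathcal W$ vanish at the racetrack point
\begin{equation}
b_k=0,\qquad \bar\tau_k=\frac{1}{a'_k-a_k}\ln\Big(-\frac{a'_kB_k}{a_kA_k}\Big).
\end{equation}
We denote the value of $\mathcal W$ there by $w$. With $x_k=a_k\bar\tau_k$ and $x'_k=a'_k\bar\tau_k$, the second derivatives are measured by
\begin{equation}
\Lambda_k=\bar\tau_k^2|\partial^2_{\rho_k}\mathcal W|=x_k(x'_k-x_k)|A_k|e^{-x_k}.
\end{equation}
Unlike in the first case, $w$ can be lowered through $\mathcal W_0$ without lowering $\Lambda_k$. We take $\delta=|w|/\min\Lambda_k\ll1/x'$, where $x'=\max x'_k>1$. Let $\tau_{3,0}$ and $\mathcal V_0$ be the values in the final vacuum, and write
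\begin{equation}
s=\tau_3/\tau_{3,0},\qquad \mathcal V=\mathcal V_0\sqrt s .
\end{equation}
The uplift terms at $s=1$ are taken to be of order $w^2/\mathcal V_0^2$, as required for a small vacuum energy.

We now integrate out $\rho_1$ and $\rho_2$. At the racetrack point, $\mathcal F_k=\lambda w$. The Jacobian of the map $\rho_k\mapsto\mathcal F_k$ is $-2i\tau_k\partial^2_{\rho_k}\mathcal W\,\delta_{kl}$, up to terms of relative order $\delta$. By the implicit function theorem, the equations $\mathcal F_1=\mathcal F_2=0$ have a unique nearby solution for each $s$. It is displaced by a relative amount $\mathcal O(\delta)$. It depends on $s$ only through $\lambda$, so its variation with $s$ is $\mathcal O(\delta\Delta)$. Up to these small shifts, $P$ and $\mathcal W=w$ are constants along it.

Let $z_k$ be the displacement of $\rho_k$ from this solution, divided by $\tau_k$. Then $|\mathcal F_k|\simeq2\Lambda_k|z_k|$, and the uplift changes by $-P\sum_k\ell_k\mathrm{Im}\,z_k$. Since $\tau_k\partial_{\rho_k}\mathcal W=\mathcal O(w)$ on the solution, the last term of eq.~(\ref{VF}) exerts only a force of order $P/s$. Eq.~(\ref{Vtot}) therefore takes the form
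\begin{equation}
V=V\big|_{z=0}+\sum_{k=1}^2\Big(\frac{m_k^2}{4s}|z_k|^2-\ell_kP\,\mathrm{Im}\,z_k\Big)+\dots,
\label{exp}
\end{equation}
where
\begin{equation}
m_k=\frac{4\Lambda_k}{\mathcal V_0},\qquad \kappa\equiv P\sum_{k=1}^2\frac{\ell_k^2}{m_k^2}=\mathcal O(\delta^2).
\end{equation}
The quadratic term has relative corrections of order $x'\delta$, $\Delta$, $x'|z|$ and $\kappa s$. The linear term has relative corrections of order $\delta$, $\Delta$ and $1/s$.

As long as $x'\kappa s\ll1$, the potential is thus strictly convex in the four real transverse fields throughout $|z|\ll1/x'$. Its unique minimum in this region is
\begin{equation}
\mathrm{Re}\,z_k=0,\qquad \mathrm{Im}\,z_k\simeq2\ell_kPs/m_k^2 .
\label{shift}
\end{equation}
The kinetic terms are $\frac14|\partial z_k|^2$ at leading order, so $\tau_k$ and $b_k$ both have mass $m_k/\sqrt s$. The shift (\ref{shift}) lowers the energy by $\kappa sP$. The $1/s$ correction to the force changes this by only $\mathcal O(\delta^2P)$.

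The inflaton potential along this valley is
\begin{equation}
\boxed{\frac VP=f^2-\frac{(3-\lambda)\,c\,\sigma^2}{2s}+\frac{Dp^2}{s^3}-\kappa s}\,,
\label{Vinf}
\end{equation}
where $c=2w^2/P\mathcal V_0^2$ and $D=d_3/P\tau_{3,0}^3$. The first three terms are exact in $\xi$ and $\eta$. From eq.~(\ref{metric}), the canonical field obeys
\begin{equation}
d\phi=\sqrt{(p+q)/2}\;du,\qquad u=\ln s .
\end{equation}
The transverse masses are far above the Hubble rate $H\simeq\sqrt{P/3}$ when $\kappa s\ll1$. The valley departs from a geodesic only through terms of order $\kappa s$ and $\Delta$, so it turns slowly. The eaten axion stays at rest and does not mix with the inflaton at linear order. The single-field formulae therefore apply.

A Minkowski vacuum at $s=1$ requires $V=\partial_sV=0$, which are two linear equations for $c$ and $D$. For $\xi=\eta=\kappa=0$ they give $c=3/2$ and $D=1/2$, so that
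\begin{equation}
\boxed{V=P\,\frac{(s-1)^2(2s+1)}{2s^3},\qquad s=e^{\sqrt2\phi}}\,.
\label{V0}
\end{equation}
This potential rises monotonically from the vacuum to the plateau, and $m_\phi^2=6P$. Since the minimum is non-degenerate, it persists for small $\xi$, $\eta$ and $\kappa$. A small decrease of $|w|$ turns it into a $dS$ minimum. Inflation ends by the failure of slow roll, at $s=1+\sqrt3$ for eq.~(\ref{V0}), without a waterfall field.

We next derive the cosmological parameters. At large $s$, and to first order in $\xi$ and $\eta$, eq.~(\ref{Vinf}) reduces to
\begin{equation}
U\equiv\frac VP\simeq1-\frac{2(\hat\xi+2\eta\ln\mathcal V)}{\mathcal V}-\frac cs-\kappa s .
\label{large}
\end{equation}
Here $\hat\xi=\xi-2\eta$ for the $D$-terms and $\hat\xi=\xi$ for the nilpotent field. The second term comes from the factor $f^2$. It decays more slowly than $c/s$, so it can matter even when $\Delta$ is at the percent level. At leading order in the number of e-folds $N$, with primes denoting $\partial_u$,
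\begin{equation}
N=\int\frac{du}{2U'},\quad n_s=1+4U'',\quad r=16U'^2 .
\label{lead}
\end{equation}

For $\xi=\eta=0$, the integral gives $s=\sqrt{c/\kappa}\,\tanh\omega N$ with $\omega=2\sqrt{c\kappa}$. We obtain
\begin{equation}
n_s=1-4\omega\coth2\omega N,\qquad r=\frac{16\omega^2}{\sinh^22\omega N}.
\label{omega}
\end{equation}
As $\omega\to0$, these become $n_s=1-2/N$ and $r=4/N^2$, the known values of the $\alpha=1/3$ attractor \cite{KLR,FK}. The back-reaction always lowers $n_s$. For $m_1=m_2=m$ and $\ell_1=\ell_2$, we have $\omega=3\ell H/m$. At $N=55$, the lower $2\sigma$ Planck limit $n_s>0.9565$ \cite{Planck} requires $2\omega N<0.78$, that is,
\begin{equation}
m\gtrsim400\,\ell H .
\label{mass}
\end{equation}
This is much stronger than the usual condition $m>H$.

The perturbative corrections can raise the tilt. Suppose that $U'=ce^{-u}(1+g)$, with a small $g\propto e^{\nu u}$. Eq.~(\ref{lead}) gives
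\begin{equation}
2N=\frac{e^u}{c}\Big(1-\frac{g}{1+\nu}\Big),\quad
U''=-\frac{c}{e^u}\big[1+(1-\nu)g\big].
\end{equation}
Hence a term $\delta U\propto e^{(\nu-1)u}$ shifts $n_s$ at fixed $N$ by $R(\nu)\,\delta U$, where $R(\nu)=4\nu^2(\nu-1)/(\nu+1)$. The effect of a term $ue^{(\nu-1)u}$ follows by differentiating with respect to $\nu$. Eq.~(\ref{large}) requires $R(\frac12)=-\frac13$, $R'(\frac12)=-\frac49$ and $R(2)=\frac{16}3$. To first order in the corrections,
\begin{equation}
n_s=1-\frac2N+\frac{6\hat\xi+12\eta\ln\mathcal V_*+8\eta}{9\mathcal V_*}-\frac{32}{3}c\kappa N ,
\label{tilt}
\end{equation}
where the star denotes horizon exit.

The $\alpha'$ term alone has a limited effect. For $\eta=\kappa=0$ and $\xi>0$, eq.~(\ref{lead}) can be integrated exactly in terms of $y=c\mathcal V_*/\xi s_*$:
\begin{equation}
1-n_s=\frac2N(1+2y)\Big[1-y\ln\Big(1+\frac1y\Big)\Big].
\end{equation}
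The right-hand side is smallest near $y=0.28$, where it equals $1.79/N$. A larger shift is possible with $\eta>0$ and $\xi<0$, which are the signs for a positive Euler number.

We illustrate this with two parameter sets for the gauge-invariant uplift. For both moduli we choose
\begin{equation}
a=0.05,\ \ a'=0.06,\ \ A=17.07,\ \ B=-38.67 .
\end{equation}
This gives $\bar\tau_{1,2}=100$ and $\Lambda=0.575$. We take $\tau_{3,0}=9$, so that $\mathcal V_0=300$ and $m=7.7\times10^{-3}$. Set I has no perturbative corrections. It also applies to the $D$-term uplift with $d_1=d_2$, if $\Lambda$ is raised by a factor $3/2$ at fixed $w$. Set II has $\eta=15$ and $\xi=-2\eta(1+\ln\mathcal V_0)$, which corresponds to $g_sT_0=0.15$. The other parameters are listed in Table~\ref{tab1}.

\begin{table}
\caption{Parameter sets, to leading order in $\delta$. The vacuum conditions fix $c$ and $D$, and the scalar amplitude fixes $P$.}
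\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Set I & Set II\\
\hline
$\xi$, $\eta$ & $0$, $0$ & $-201$, $15$\\
$c$, $D$ & $1.5$, $0.5$ & $1.4996$, $0.3777$\\
$P$ & $3.83\times10^{-11}$ & $7.35\times10^{-11}$\\
$\kappa$ & $1.3\times10^{-6}$ & $2.5\times10^{-6}$\\
$\mathcal W_0$ & $-0.0367$ & $-0.0361$\\
$w$ & $1.6\times10^{-3}$ & $2.2\times10^{-3}$\\
$\mu^2$ & $3.8\times10^{-7}$ & $7.4\times10^{-7}$\\
$d_3$ & $1.4\times10^{-8}$ & $2.0\times10^{-8}$\\
\hline
\end{tabular}
\end{center}
\end{table}

For these sets we use the full potential (\ref{Vinf}), without expanding in $1/N$, $\xi$ or $\eta$. The slow-roll quantities are
\begin{equation}
\begin{split}
\epsilon_V&=\frac{U'^2}{(p+q)U^2},\qquad \frac{dN}{du}=\frac{(p+q)U}{2U'},\\
\eta_V&=\frac{2U''-U'\,[\ln(p+q)]'}{(p+q)U}.
\end{split}
\end{equation}
They give $n_s=1-6\epsilon_V+2\eta_V$, $r=16\epsilon_V$ and the scalar amplitude $A_s=V/24\pi^2\epsilon_V$.

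For Set I, eq.~(\ref{V0}) and the leading correction in $\kappa$ give
\begin{equation}
N=\frac16\Big[2s-\ln s-2\ln(1+s)\Big]_{1+\sqrt3}^{s_*}+\frac{\kappa s_*^3}{6c^2},
\end{equation}
so that $N=53.9$ at $s_*=169$.

For Set II, we have $\sigma^{-1}=1+(u-2)e^{-u/2}/20$ and $p=\sigma(1+e^{-u/2}/10)$. Inflation ends at $u\simeq0.9$. At $u=1,1.5,\dots,5$, the values of $dN/du$ are $0.65$, $1.35$, $2.53$, $4.43$, $7.39$, $11.76$, $17.86$, $25.85$ and $35.85$. At $u_*=5.25$ the value is $41.72$. Simpson's rule on $[1,5]$ gives $44.3$, and the two end intervals bring the total to $N=54.0$. At horizon exit, $U=0.9687$, $U'=0.01157$, $U''=-0.00680$ and $p+q=0.9969$. The results are collected in Table~\ref{tab2}.

\begin{table}
\caption{Cosmological parameters, normalized to $A_s=2.1\times10^{-9}$ at $k=0.05$ Mpc$^{-1}$. The limit on $V^{1/4}$ follows from that on $r$.}
\label{tab2}
\begin{center}
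\small
\begin{tabular}{|c|c|c|c|}
\hline
 & Set I & Set II & Data\\
\hline
$N$ & 53.9 & 54.0 & \\
\hline
$n_s$ & 0.963 & 0.971 & $0.9649\pm0.0042$ \cite{Planck}\\
 & & & $0.9743\pm0.0034$ \cite{ACT}\\
\hline
$10^3\,r$ & 1.2 & 2.3 & $<36$ \cite{BK}\\
\hline
$10^3\,V_*^{1/4}$ & 2.5 & 2.9 & $<5.8$\\
\hline
$m/(H\sqrt{s_*})$ & 166 & 114 & \\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab2} shows that Set I is within $1\sigma$ of the Planck tilt, and Set II is within $1\sigma$ of the combined Planck, ACT, lensing and DESI value. The inflationary scale is below the bound in both, whereas Ref.~\cite{LSSG} found $V^{1/4}\approx4.6\times10^{-2}$. The four transverse fields are more than a hundred times heavier than $H$ over the last 54 e-folds.

The expansion (\ref{exp}) is accurate for both sets, since $\delta<4\times10^{-3}$ and $x'\kappa s_*<3\times10^{-3}$. The small value of $w$ needs a cancellation of about 5\% between $\mathcal W_0$ and the condensates. In Set II, $|\mathcal Y/\mathcal V-1|$ and $2\eta/\mathcal V$ are about $0.01$ at horizon exit and reach $0.1$ in the vacuum.

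The amplitude is a non-trivial constraint here, because the masses required by eq.~(\ref{mass}) must stay below the Kaluza--Klein scale. We use the usual estimate $M_{KK}\simeq(\pi/\mathcal Vt_{\max})^{1/2}$, where $t_k=\mathcal V/\tau_k$ are the two-cycle volumes. In Set II, the ratio of the moduli mass to $M_{KK}$ is about $0.13$ at horizon exit and $0.4$ in the vacuum. The smallest two-cycle volume along the trajectory is about $2.4$.

The flatness in $\tau_3$ reflects an approximate scaling symmetry, of the kind discussed in Ref.~\cite{BCQW}. In particular, the toroidal loop corrections to $\mathcal K$ computed in Ref.~\cite{BHK} are proportional to $1/\tau_k$ and $1/\tau_k\tau_l$. Each is either independent of $\tau_3$ or falls as $1/\tau_3$. At leading order they only renormalize the constants in eq.~(\ref{large}).

These results hold within the effective theory defined by eqs.~(\ref{K}), (\ref{Vtot}) and (\ref{W2}). We have not constructed a global compactification which supplies the nilpotent sector, the small values of $\mu^2$ and $d_3$, the chosen $\xi$ and $\eta$, or the gauge groups of rank about $10^2$. The separation from the Kaluza--Klein and string scales is modest, and further corrections to $\mathcal K$ could shift the numbers of Set II. The vacuum has been shown to be locally stable, and the initial conditions have not been addressed.

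In conclusion, we have examined inflation along the third K\"ahler modulus of the three-D7-brane model without freezing the other two. With one condensate for each, the bound (\ref{bound}) removes the plateau unless the prefactors are exponentially large. With a racetrack for each, the plateau is stable, the two remaining axions are heavy, and the inflaton rolls to a vacuum of arbitrarily small energy. The potential (\ref{Vinf}) can reproduce the observed amplitude and tilt, and it relates $n_s$ to the moduli masses and to the perturbative corrections. The examples give $r\approx(1\text{--}2)\times10^{-3}$, which is a target for future $B$-mode experiments.

\end{document}
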